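\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bcd}{\mathsf{bcd}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\Tot}{\mathsf{Tot}}
\newcommand{\hocolim}{\mathsf{hocolim}}
\newcommand{\og}{\otimes_{\mathbf{g}}}

\begin{document}

\title{Persistent K\"unneth Formulae from Mayer--Vietoris}
\author{Claude}
\date{Autonomous unpublished manuscript}

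\begin{abstract}
We give a short proof of the K\"unneth formulae of Gakhar and Perea in
persistent homology. For the generalized tensor product of two arbitrary
sequences of spaces, the K\"unneth sequence turns out to be a Mayer--Vietoris
sequence: its outer terms are the cokernel and kernel of the map
$t\otimes 1-1\otimes t$. The only topological results needed are the classical
Eilenberg--Zilber theorem and excision. We also determine when the generalized
tensor product may be replaced by the union of the products of the stages, and
show by example that this is not always possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Persistent homology follows the homology of a space through a filtration and
records the outcome as a multiset of intervals, the barcode. Few barcodes can
be found by hand, so it is useful to know how they behave under products.
Gakhar and Perea \cite{GP} answered this question for two kinds of product. The
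purpose of this paper is to prove their theorem by more elementary means.

Let $\X=\{X_0\to X_1\to\cdots\}$ and $\Y=\{Y_0\to Y_1\to\cdots\}$ be sequences
of topological spaces and continuous maps. Their \emph{categorical product} has
stages $X_k\times Y_k$, a definition which makes sense for any indexing set. If
all the maps are inclusions of subspaces, we call $\X$ and $\Y$
\emph{filtered spaces}, and their \emph{tensor product} is
\[
(\X\otimes\Y)_k=\bigcup_{i+j=k}X_i\times Y_j\;\subset\; X_k\times Y_k .
\]
For arbitrary maps, the union is replaced by a homotopy colimit. This gives the
\emph{generalized tensor product}
\[
(\X\og\Y)_k=\underset{i+j\le k}{\hocolim}\;X_i\times Y_j .
\]

Homology is taken with coefficients in a field $\F$. We write $PH_n$ for
persistent homology, a graded $\F[t]$-module, and $\bcd_n$ for its barcode. An
interval in $\N$ is written $I=[\ell_I,\rho_I)$, with the convention
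$\infty+I=\emptyset$. Unions of barcodes are unions of multisets, and empty
intervals are discarded. The following statement collects Theorems 1.1, 4.4,
5.12 and 5.14 of \cite{GP}.

\begin{theorem}\label{thm:main}
Let $n\in\N$. In \textup{(1)} and \textup{(3)}, assume that $H_i(\X)$ and
$H_i(\Y)$ are finite dimensional at every index, for all $i\le n$.
\begin{enumerate}
\item If $\X,\Y$ are diagrams of spaces indexed by a totally ordered set, then
\[
\bcd_n(\X\times\Y)=\bigcup_{i+j=n}
\big\{I\cap J \;\big|\; I\in\bcd_i(\X),\ J\in\bcd_j(\Y)\big\}.
\]
\item If $\X,\Y$ are arbitrary sequences of spaces, then there is a natural
exact sequence of graded $\F[t]$-modules
\begin{multline*}
0\to\bigoplus_{i+j=n}PH_i(\X)\otimes_{\F[t]}PH_j(\Y)\to PH_n(\X\og\Y)\\
\to\bigoplus_{i+j=n-1}\Tor_{\F[t]}\big(PH_i(\X),PH_j(\Y)\big)\to0 .
\end{multline*}
It splits, but admits no natural splitting.
\item For sequences of spaces, $\bcd_n(\X\og\Y)$ is the union of
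\begin{gather*}
\bigcup_{i+j=n}\big\{(\ell_J+I)\cap(\ell_I+J)\;\big|\;
I\in\bcd_i(\X),\ J\in\bcd_j(\Y)\big\}\quad\text{and}\\
\bigcup_{i+j=n-1}\big\{(\rho_J+I)\cap(\rho_I+J)\;\big|\;
I\in\bcd_i(\X),\ J\in\bcd_j(\Y)\big\}.
\end{gather*}
\item Parts \textup{(2)} and \textup{(3)} hold with $\otimes$ in place of $\og$
for every excisive pair of filtered spaces \textup{(Definition
\ref{def:excisive})}. This includes pairs filtered by open subsets and pairs
filtered by closed cofibrations, such as CW subcomplexes.
\end{enumerate}
The same holds for metric spaces, simplicial complexes, ordered simplicial
complexes and simplicial sets. In the last three cases every pair of
filtrations is excisive.
\end{theorem}

The hypothesis in (4) calls for a comment. The body of \cite{GP} proves the
tensor formula for $\og$, while its introduction states it for $\otimes$ with
no condition on the inclusions. That unrestricted statement is false
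(Example \ref{ex:sine}). Excisiveness is exactly the condition under which the
canonical map $\X\og\Y\to\X\otimes\Y$ is an isomorphism on persistent homology
(Proposition \ref{prop:iff}).

As an illustration, let $X_0=\{0,1\}$ and $X_i=[0,1]$ for $i\ge1$. The bars of
$\X$ are $[0,\infty)$ and $[0,1)$, both in dimension $0$. The filtration
$\X\otimes\X$ consists of the corners of a square, then its boundary, then the
whole square. The boundary gives a bar $[1,2)$ in dimension $1$, which is the
$\Tor$ term of $[0,1)$ with itself. The categorical product goes from the
corners straight to the square, and has no such bar.

\subsection{Sketch of proof}
The idea is to keep the indices $i$ and $j$ apart for as long as possible. The
chains on the spaces $X_i\times Y_j$ form a complex of $\F[x,y]$-modules, where
$x$ raises $i$ and $y$ raises $j$. The classical Eilenberg--Zilber theorem
computes its homology, with no persistence involved.

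Passing to the union over $i+j=k$ amounts to setting $x=y$. Indeed, each
singular simplex contributes one copy of the exact sequence
\begin{equation}\label{eq:basic}
0\longrightarrow\F[x,y]\xrightarrow{\;x-y\;}\F[x,y]
\xrightarrow{\;x,y\,\mapsto\, t\;}\F[t]\longrightarrow0 ,
\end{equation}
and the sum of these copies is a Mayer--Vietoris sequence. On homology, the
cokernel of $x-y$ is the tensor product over $\F[t]$ and its kernel is $\Tor$.
This gives the K\"unneth sequence. The argument applies to homotopy colimits
because they come with open covers of the same shape.

\subsection{Organization of the paper}
Section \ref{sec:prelim} states the classical results that we use. Section
\ref{sec:products} constructs the open cover of a homotopy colimit. Sections
\ref{sec:cat} and \ref{sec:tensor} prove the formulae for the categorical and
tensor products. Section \ref{sec:discussion} shows that the hypothesis in (4)
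cannot be dropped and that the splitting cannot be natural.

\subsection{Related work}
The proof of (2) in \cite{GP} passes to mapping telescopes, using homotopy
invariance of homotopy colimits and the projection lemma, and thickens them by
an explicit deformation. It then establishes a persistent Eilenberg--Zilber
theorem by acyclic models, which involves a separate calculation in dimension
zero, and applies the algebraic K\"unneth theorem over $\F[t]$.

Shorter arguments are known for combinatorial input. Polterovich, Shelukhin and
Stojisavljevi\'c \cite{PSS} treat filtered chain complexes. Carlsson and
Filippenko \cite{CF} treat filtered simplicial sets; see also
\cite[Lemma 4.8]{HR}. Bubenik and Mili\'cevi\'c \cite[Theorem 8.5]{BM} treat
filtered CW complexes, and Mili\'cevi\'c \cite{Mi} extends this to other ways
of combining the two parameters. To deduce (2) from these results one needs, in
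addition to the algebraic K\"unneth theorem, a functorial cellular
approximation of diagrams, homotopy invariance of homotopy colimits, and the
projection lemma. The proof below quotes none of these four results, and uses
neither telescopes nor acyclic models. Its topological part consists of Lemmas
\ref{lem:cover} and \ref{lem:MV}.

Several ingredients are borrowed. Section \ref{sec:cat} is the argument of
\cite{GP}, which we cannot shorten. Lemmas \ref{lem:tor} and \ref{lem:formal}
are standard algebra; the latter is a form of the free approximation of
\cite[Chapter 5]{Sp}. The calculation with intervals appears in
\cite{PSS,CF,BM,GP}. Using barycentric coordinates to relate homotopy colimits
and open covers goes back to Segal \cite{Se}. Pushing a multiparameter module
forward along a function of its parameters is studied in \cite{BP,FOP,Mi}. Our
contribution is to obtain the whole theorem directly from \eqref{eq:basic}.

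\section{Preliminaries}\label{sec:prelim}

\subsection{Persistent homology}
Graded modules are graded by $\N$, and their morphisms preserve degree. We put
$M(-1)_k=M_{k-1}$. The index of a chain complex is called its \emph{dimension},
and a \emph{quasi-isomorphism} is a chain map inducing an isomorphism on
homology.

A sequence of vector spaces $M_0\to M_1\to\cdots$ is the same thing as a graded
$\F[t]$-module $\bigoplus_iM_i$, with $t$ acting by the maps of the sequence.
Thus a sequence of spaces $\X$ gives a complex of graded $\F[t]$-modules
\[
PS_*(\X)=\bigoplus_iS_*(X_i),
\]
where $S_*$ denotes singular chains. Its homology is $PH_*(\X)$.

Likewise, a diagram $D$ of spaces indexed by $\N^2$ gives a complex
$PS_*(D)=\bigoplus_{i,j}S_*(D_{ij})$ of $\F[x,y]$-modules, graded by $i+j$.
Here $x$ raises $i$ and $y$ raises $j$. If $M,N$ are graded $\F[t]$-modules,
then $M\otimes_\F N$ is a graded $\F[x,y]$-module with $x=t\otimes1$ and
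$y=1\otimes t$. We regard every $\F[x,y]$-module as an $\F[t]$-module by
letting $t$ act as $x$.

For an interval $I$, let $\one_I$ be the diagram which equals $\F$ on $I$, with
identity maps, and is zero elsewhere.

\begin{theorem}[{\cite{CB}, \cite[Theorems 1.1 and 1.2]{BCB}}]\label{thm:bcd}
A diagram of finite dimensional vector spaces indexed by a totally ordered set
is a direct sum of diagrams $\one_I$. The multiset of intervals, called the
barcode, is unique.
\end{theorem}

\subsection{The classical theorems}

\begin{theorem}[{\cite{EZ}, \cite[Theorem 3B.5]{Ha}}]\label{thm:EZ}\leavevmode
\begin{enumerate}
\item[(a)] For spaces, or simplicial sets, $X$ and $Y$ there is a natural
quasi-isomorphism $S_*(X)\otimes_\F S_*(Y)\to S_*(X\times Y)$.
\item[(b)] For complexes of vector spaces $C$ and $C'$, the natural map
$H_*(C)\otimes_\F H_*(C')\to H_*(C\otimes_\F C')$ is an isomorphism.
\end{enumerate}
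\end{theorem}

\begin{theorem}[{\cite[Proposition 2.21]{Ha}}]\label{thm:small}
If $\{U_\alpha\}$ is an open cover of $V$, then the inclusion
$\sum_\alpha S_*(U_\alpha)\subset S_*(V)$ is a quasi-isomorphism.
\end{theorem}

\subsection{Homotopy colimits}
We need only the definition. The order complex $BQ$ of a poset $Q$ consists of
the probability vectors $\lambda$ on $Q$ whose support is a finite chain. For a
diagram of spaces $D$ indexed by $Q$,
\[
\hocolim_Q D=\Big(\coprod_{p\in Q}D_p\times B(Q_{\ge p})\Big)\Big/\sim ,
\]
where $(d,\lambda)\sim\big(D(p\le q)(d),\lambda\big)$ whenever $p\le q$,
$d\in D_p$ and $\lambda\in B(Q_{\ge q})$. This is the model used in \cite{GP}.
We write $[d,\lambda]$ for the class of $(d,\lambda)$. An inclusion of posets
induces the map $[d,\lambda]\mapsto[d,\lambda]$ of homotopy colimits.

\section{Products of Diagrams of Spaces}\label{sec:products}

Give $\N^2$ the product order, write $p\wedge q$ for the coordinatewise
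minimum, and let $\triangle_k=\{(i,j): i+j\le k\}$. Two sequences $\X,\Y$
determine a diagram $\X\boxtimes\Y=\{X_i\times Y_j\}$ indexed by $\N^2$, and
$(\X\og\Y)_k=\hocolim_{\triangle_k}\X\boxtimes\Y$.

\begin{definition}\label{def:excisive}
A \emph{bifiltration} $\U=\{U_p\}_{p\in\N^2}$ is a diagram of subspace
inclusions with $U_p\cap U_q=U_{p\wedge q}$. Its \emph{total filtration} is
$\Tot(\U)_k=\bigcup_{i+j=k}U_{ij}\subset U_{kk}$. We call $\U$ \emph{excisive}
if, for every $k$, the inclusion
\[
\sum_{i+j=k}S_*(U_{ij})\;\subset\;S_*\big(\Tot(\U)_k\big)
\]
is a quasi-isomorphism. A pair of filtered spaces $\X,\Y$ is \emph{excisive} if
the bifiltration $\X\boxtimes\Y$ is. Note that
$\Tot(\X\boxtimes\Y)=\X\otimes\Y$.
\end{definition}

By Theorem \ref{thm:small}, a bifiltration by open sets is excisive. Every
diagram can be replaced by one of these.

\begin{lemma}\label{lem:cover}
For every diagram of spaces $D$ indexed by $\N^2$ there is a bifiltration $\U$
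by open sets, together with homotopy equivalences
\[
\varepsilon:U_q\to D_q,\qquad
\iota:\hocolim_{\triangle_k}D\to\Tot(\U)_k .
\]
These are natural in $D$, and in $q$ and $k$ respectively.
\end{lemma}

\begin{proof}
For a finite downward closed set $Q\subset\N^2$, put
$\lambda(Q)=\sum_{p\in Q}\lambda(p)$ and consider the open set
\[
U_Q=\big\{[d,\lambda]\in\hocolim_{\N^2}D \;\big|\; \lambda(Q)>0\big\}.
\]
The condition says that the least element of the support of $\lambda$ lies in
$Q$. Hence $Q\mapsto U_Q$ preserves unions and intersections. Writing $U_q$ for
the set attached to $\{p:p\le q\}$, we obtain a bifiltration with
$\Tot(\U)_k=U_{\triangle_k}$. Note that if $[d,\lambda]\in U_Q$ and $d\in D_p$,
then $p\in Q$.

Let $\lambda_Q$ be the restriction of $\lambda$ to $Q$, divided by
$\lambda(Q)$. The natural map $\iota:\hocolim_QD\to U_Q$ has the left inverse
$[d,\lambda]\mapsto[d,\lambda_Q]$. The homotopy
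$[d,(1-s)\lambda+s\lambda_Q]$ shows that this is a homotopy inverse. Taking
$Q=\triangle_k$ gives the second map of the statement.

Now take $Q=\{p:p\le q\}$, and define $\varepsilon[d,\lambda]=D(p\le q)(d)$ for
$d\in D_p$. Let $\delta_q$ be the vertex $q$ of $BQ$. The map
$\varepsilon\iota$ has the right inverse $d\mapsto[d,\delta_q]$. The homotopy
$[d,(1-s)\lambda+s\delta_q]$ of $\hocolim_QD$ shows that this is a homotopy
inverse. So $\varepsilon$ is a homotopy equivalence.

All these formulas are continuous on representatives and respect $\sim$. They
define continuous maps because a quotient map remains one after restriction
over an open set and after taking the product with $[0,1]$. Naturality can be
read off the formulas.
\end{proof}

The next proposition supplies the examples in Theorem \ref{thm:main}(4). It is
not needed for $\og$.

\begin{prop}\label{prop:examples}
A pair of filtered spaces is excisive if all its inclusions are open, or if all
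are closed cofibrations.
\end{prop}

\begin{proof}
The open case is Theorem \ref{thm:small}. In the other case fix $k$, and for
$m\le k$ put
\[
T_m=\bigcup_{i\le m}X_i\times Y_{k-i},\qquad
\Sigma_m=\sum_{i\le m}S_*(X_i\times Y_{k-i}).
\]
For $m\ge1$, the space $T_m$ is the union of the closed sets $T_{m-1}$ and
$L=X_m\times Y_{k-m}$, which meet in $L'=X_{m-1}\times Y_{k-m}$. Similarly
$\Sigma_m/\Sigma_{m-1}=S_*(L)/S_*(L')$. Since $L'\subset L$ is a closed
cofibration, excision gives $H_*(L,L')\cong H_*(T_m,T_{m-1})$: both are the
reduced homology of $L/L'$. Starting from $\Sigma_0=S_*(T_0)$, the five lemma
shows inductively that each $\Sigma_m\subset S_*(T_m)$ is a quasi-isomorphism.
\end{proof}

\begin{remark}\label{rmk:simplicial}
Metric spaces are handled through their underlying spaces, since the maximum
metric induces the product topology. A simplicial complex is handled through
the simplicial set of all tuples of vertices spanning a simplex; for an ordered
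complex we keep only the weakly increasing tuples. Both constructions preserve
categorical products, as well as unions and intersections of subcomplexes, and
both compute simplicial homology. For a simplicial set, $S_*$ is the complex
spanned by its simplices. Homotopy colimits of simplicial objects are formed
after geometric realization.
\end{remark}

\section{The K\"unneth Formula for the Categorical Product}\label{sec:cat}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Theorem \ref{thm:EZ} is natural, so it gives an isomorphism of diagrams
\[
H_n(\X\times\Y)\cong\bigoplus_{i+j=n}H_i(\X)\otimes H_j(\Y),
\]
where the tensor product is taken over $\F$ at each index. In particular, the
left side is finite dimensional at every index. Decompose the factors by
Theorem \ref{thm:bcd}, distribute, and use
$\one_I\otimes\one_J\cong\one_{I\cap J}$. This applies to spaces and to
simplicial sets, hence to all the categories of Remark \ref{rmk:simplicial}.
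\end{proof}

\section{The K\"unneth Formula for the Tensor Products}\label{sec:tensor}

For a complex $A$ of graded $\F[x,y]$-modules, let $K(A)$ be the mapping cone
of $x-y:A(-1)\to A$. Explicitly,
\[
K(A)_n=A_n\oplus A_{n-1}(-1),\qquad
\partial(a,b)=\big(\partial a+(x-y)b,\,-\partial b\big).
\]
There is a natural exact sequence
\begin{multline}\label{eq:les}
H_n(A)(-1)\xrightarrow{\;x-y\;}H_n(A)\longrightarrow H_n(K(A))\\
\longrightarrow H_{n-1}(A)(-1)\xrightarrow{\;x-y\;}H_{n-1}(A).
\end{multline}
By the five lemma, $K$ preserves quasi-isomorphisms.

\subsection{The algebra of \texorpdfstring{$x-y$}{x-y}}

\begin{lemma}\label{lem:tor}
For graded $\F[t]$-modules $M$ and $N$, the cokernel and kernel of
$x-y:(M\otimes_\F N)(-1)\to M\otimes_\F N$ are naturally isomorphic to
$M\otimes_{\F[t]}N$ and $\Tor_{\F[t]}(M,N)$, respectively.
\end{lemma}

\begin{proof}
Let $M[y]=M\otimes_\F\F[y]$, with $x$ acting on $M$ as $t$. Division by the
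monic polynomial $y-x$ shows that
\[
0\longrightarrow M[y](-1)\xrightarrow{\;x-y\;}M[y]
\xrightarrow{\;my^r\,\mapsto\,t^rm\;}M\longrightarrow0
\]
is exact. This is a graded free resolution of $M$ over $\F[y]$, where $y$ acts
on $M$ as $t$. Tensor it with $N$ over $\F[y]$.
\end{proof}

\begin{lemma}\label{lem:formal}
For every complex $C$ of graded $\F[t]$-modules there are quasi-isomorphisms
$C\leftarrow E\to H_*(C)$ of such complexes, where $H_*(C)$ has zero
differential.
\end{lemma}

\begin{proof}
Choose a graded free module $G_n$ and a surjection $g$ from $G_n$ onto the
$n$-cycles of $C$. Let $R_n\subset G_n$ be the preimage of the boundaries. As
$t$ is injective on $R_n$, this module is graded free: choose in each degree a
basis of a complement to $tR_n$. So there is a map $h:R_n\to C_{n+1}$ with
$\partial h=g$ on $R_n$. Put $E_n=G_n\oplus R_{n-1}$, with
$\partial(u,r)=(r,0)$. Then $H_n(E)=G_n/R_n\cong H_n(C)$, and the required maps
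send $(u,r)$ to $g(u)+h(r)$ and to $[g(u)]$.
\end{proof}

\begin{prop}\label{prop:algebra}
For complexes $C,C'$ of graded $\F[t]$-modules there is a natural exact
sequence, which splits,
\begin{multline*}
0\to\bigoplus_{i+j=n}H_i(C)\otimes_{\F[t]}H_j(C')\to
H_n\big(K(C\otimes_\F C')\big)\\
\to\bigoplus_{i+j=n-1}\Tor_{\F[t]}\big(H_i(C),H_j(C')\big)\to0 .
\end{multline*}
\end{prop}

\begin{proof}
The sequence is \eqref{eq:les} for $A=C\otimes_\F C'$, rewritten using Theorem
\ref{thm:EZ}(b) and Lemma \ref{lem:tor}. By naturality and the five lemma,
quasi-isomorphisms of $C$ and $C'$ induce isomorphisms of this sequence. To
split it, we may therefore assume by Lemma \ref{lem:formal} that $C$ and $C'$
have zero differential. Then $\partial(a,b)=((x-y)b,0)$ on $K(A)$, and the
homology of $K(A)$ is the direct sum of the cokernel and the kernel of $x-y$.
\end{proof}

\subsection{A Mayer--Vietoris sequence}
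For a bifiltration $\U$, the inclusions $U_{ij}\subset\Tot(\U)_{i+j}$ add up to
a chain map $\pi:PS_*(\U)\to PS_*(\Tot(\U))$ with $\pi x=\pi y=t\pi$. Hence
$(a,b)\mapsto\pi(a)$ is a natural map of complexes of graded $\F[t]$-modules
\begin{equation}\label{eq:pi}
K\big(PS_*(\U)\big)\longrightarrow PS_*\big(\Tot(\U)\big).
\end{equation}

\begin{lemma}\label{lem:MV}
The map \eqref{eq:pi} is a quasi-isomorphism if and only if $\U$ is excisive.
\end{lemma}

\begin{proof}
Let $\sigma$ be a singular $n$-simplex lying in some $U_p$. The set of all such
$p$ is upward closed and closed under $\wedge$, so it is a quadrant
$\{p\ge(a,b)\}$. The copies of $\sigma$ therefore span a summand $\F[x,y]$ of
$PS_n(\U)$, generated in degree $a+b$. On this summand $\pi$ is the
substitution $x,y\mapsto t$, and distinct simplices have independent images.
Summing \eqref{eq:basic} over all $\sigma$, we find that
\[
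0\longrightarrow PS_*(\U)(-1)\xrightarrow{\;x-y\;}PS_*(\U)
\xrightarrow{\;\pi\;}\operatorname{im}\pi\longrightarrow0
\]
is exact. So \eqref{eq:pi} is a quasi-isomorphism onto $\operatorname{im}\pi$.
In degree $k$ this image is $\sum_{i+j=k}S_*(U_{ij})$, and the claim follows.
\end{proof}

\begin{proof}[Proof of the split sequence in Theorem \ref{thm:main}(2) and (4)]
Let $\U$ be the bifiltration given by Lemma \ref{lem:cover} for
$D=\X\boxtimes\Y$. We have natural quasi-isomorphisms of complexes of graded
$\F[t]$-modules
\begin{multline*}
K\big(PS_*(\X)\otimes_\F PS_*(\Y)\big)\longrightarrow
K\big(PS_*(\X\boxtimes\Y)\big)\xleftarrow{\;\varepsilon\;}
K\big(PS_*(\U)\big)\\
\xrightarrow{\;\pi\;}PS_*\big(\Tot(\U)\big)
\xleftarrow{\;\iota\;}PS_*(\X\og\Y).
\end{multline*}
The first is the Eilenberg--Zilber map of Theorem \ref{thm:EZ}(a), which
commutes with $x$ and $y$ by naturality. The second and fourth come from Lemma
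\ref{lem:cover}, and the third from Lemma \ref{lem:MV}. Now apply Proposition
\ref{prop:algebra} to $C=PS_*(\X)$ and $C'=PS_*(\Y)$.

For an excisive pair, replace the last three arrows by the quasi-isomorphism
$K(PS_*(\X\boxtimes\Y))\to PS_*(\X\otimes\Y)$ of Lemma \ref{lem:MV}.

The proof for simplicial objects is the same. Lemma \ref{lem:MV} holds word for
word, and every bifiltration is excisive because a simplex of a union lies in
one of its members. For $\og$, take $D_{ij}=|X_i\times Y_j|$ and follow the
Eilenberg--Zilber map by the natural quasi-isomorphism from simplicial to
singular chains.
\end{proof}

\subsection{Barcodes}

\begin{proof}[Proof of the barcode formula in Theorem \ref{thm:main}(3) and (4)]
The sequence splits, and both $\otimes_{\F[t]}$ and $\Tor_{\F[t]}$ commute with
direct sums. By Theorem \ref{thm:bcd} it is enough to evaluate them on $\one_I$
and $\one_J$, where $I=[a,b)$ and $J=[c,d)$. Tensoring the free resolution
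$\one_{[b,\infty)}\hookrightarrow\one_{[a,\infty)}$ of $\one_I$ with $\one_J$
gives a map $\one_{b+J}\to\one_{a+J}$, which is the identity in each degree
where both sides are nonzero. Its cokernel and kernel are the interval modules
on
\[
(a+J)\smallsetminus(b+J)=(c+I)\cap(a+J),\qquad
(b+J)\smallsetminus(a+J)=(d+I)\cap(b+J).
\]
These identities remain valid when $b$ or $d$ is infinite. Only finitely many
bars of the factors start at or before a given index, so the resulting module
is finite dimensional in each degree.
\end{proof}

\section{Examples and Discussion}\label{sec:discussion}

\subsection{The hypothesis on the union}
For filtered spaces, $[d,\lambda]\mapsto d$ defines the canonical collapse map
$\X\og\Y\to\X\otimes\Y$.

\begin{prop}\label{prop:iff}
The collapse map induces an isomorphism on $PH_*$ if and only if the pair
$\X,\Y$ is excisive.
\end{prop}

\begin{proof}
The maps $\varepsilon:U_{ij}\to X_i\times Y_j$ of Lemma \ref{lem:cover} glue to
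a map $c:\Tot(\U)\to\X\otimes\Y$, and $c\iota$ is the collapse map. By
construction $c\circ\pi=\pi\circ K(\varepsilon)$ on $K(PS_*(\U))$. The maps
$\iota$ and $K(\varepsilon)$, and the map $\pi$ on the left side, are
quasi-isomorphisms. So $c\iota$ is one exactly when the map $\pi$ on the right
side is. Apply Lemma \ref{lem:MV}.
\end{proof}

Without this condition the barcode formula for $\otimes$ can fail, already in
dimension zero. The example is in the spirit of Griffiths' one-point union of
contractible spaces \cite{Gr}.

\begin{example}\label{ex:sine}
Let $\Gamma=\{(s,\sin(1/s)) : 0<s\le1\}$ and let $o$ be the origin of $\R^2$.
Put $X_0=\Gamma$, $X_1=\Gamma\cup\{o\}$, and $X_i=\R^2$ for $i\ge2$. The path
components of $X_1$ are $\Gamma$ and $\{o\}$, so the only bars of $\X$ are
$[0,\infty)$ and $[1,2)$, in dimension $0$. The formula would give
$\X\otimes\X$ the bars $[0,\infty)$, $[1,2)$, $[1,2)$, $[2,3)$ in dimension
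$0$, and hence two path components at index $2$. However,
\[
(\X\otimes\X)_2=(\Gamma\times\R^2)\cup(\R^2\times\Gamma)\cup\{(o,o)\}
\]
is path connected. The first two pieces are path connected and meet. The points
$z_m=(1/(m\pi),0)$ of $\Gamma$ tend to $o$, and the straight segments
\[
(z_m,z_m)\to(z_{m+1},z_m)\to(z_{m+1},z_{m+1}),\qquad m\ge1,
\]
lie in those two pieces. They concatenate to a path ending at $(o,o)$.
\end{example}

\subsection{The splitting is not natural}
The following example proves the one remaining assertion of Theorem
\ref{thm:main}.

\begin{example}
Let $X_0=\{0,1\}$ and $X_i=[0,1]$ for $i\ge1$, and let $\X'$ be obtained by
identifying $0$ with $1$. Consider the map $\X\otimes\X\to\X'\otimes\X$ on
$PH_1$. For the source the tensor term vanishes, since $PH_1(\X)=0$. For the
target the $\Tor$ term vanishes, since $PH_0(\X')$ is free. A natural splitting
would thus force the map to be zero. But at index $1$ it sends the boundary of
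the square to the difference of the two circles in the graph
$(S^1\times\{0,1\})\cup(\{0\}\times[0,1])$, which is nonzero. Both pairs are
excisive, so by Proposition \ref{prop:iff} the same conclusion holds for $\og$.
\end{example}

\end{document}
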